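\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On Type I Multiparameter CAR Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a pointed, spanning, closed convex cone in $\bbr^d$. Namitha and Sundar classified the type I CAR flows over $P$ that come from pure isometric representations with commuting range projections. We give a short proof of their theorem which uses only elementary computations in Fock space. The proof does not need the range projections to commute. Thus, the CAR flow of a pure isometric representation is type I if and only if the representation is a direct sum of pullbacks of the shift semigroup on $L^2[0,\infty)$. This also answers a question of Namitha and Sundar.
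\end{abstract}

\maketitle

\noindent {\bf AMS Classification No.:} Primary 46L55; Secondary 46L99.

\section{Introduction}

CCR and CAR flows are the basic examples of $E_0$-semigroups. Over the half-line, the two families agree up to cocycle conjugacy (\cite{PR}), and their members are type I and are classified by the index (\cite{Arveson}). Over a cone of higher dimension, they behave differently. Srinivasan showed in \cite{Srinivasan} that the CCR and CAR flows of the same semigroup of isometries need not be cocycle conjugate, and Arjunan showed in \cite{Arjunan} that CAR flows often fail to be decomposable. Namitha and Sundar (\cite{NS}) then determined the type I CAR flows under a commutativity hypothesis. Their theorem is the subject of this paper. As in \cite{NS}, we work with product systems.

Fix a closed convex cone $P\subset\bbr^d$ with $P-P=\bbr^d$ and $P\cap -P=\{0\}$. An isometric representation of $P$ is a strongly continuous semigroup $V=\{V_a\}_{a\in P}$ of isometries on a non-zero separable Hilbert space $\clh$. Following the convention of \cite{NS}, we only consider pure representations, i.e. those with $\bigcap_a V_a\clh=\{0\}$. Write $\Gamma$ for the antisymmetric Fock functor. The product system $E^V$ of the CAR flow of $V$ is given by
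\[
E^V(a):=\Gamma(\Ker V_a^*),\qquad x\cdot y:=\Gamma(V_a)y\wedge x\quad (x\in E^V(a),\ y\in E^V(b)).
\]
Its measurable sections are those that are weakly measurable as maps into $\Gamma(\clh)$. The first result we reprove is Thm.~1.1 of \cite{NS}.

\begin{theorem}\label{injectivity}
Let $V$ and $W$ be pure isometric representations of $P$. Then, $E^V$ is isomorphic to $E^W$ if and only if $V$ is unitarily equivalent to $W$.
\end{theorem}

Let $S(P^*)$ be the set of unit vectors $\lambda\in\bbr^d$ with $\ip{\lambda}{a}\geq0$ for all $a\in P$, and let $\{S_t\}_{t\geq0}$ be the right shift semigroup on $L^2[0,\infty)$. Each $\lambda\in S(P^*)$ gives a pure isometric representation $S^\lambda_a:=S_{\ip{\lambda}{a}}$ of $P$. Call $(\lambda,k)$ a \emph{datum} if $\lambda:I\to S(P^*)$ is an injective map on a non-empty countable set $I$ and $k$ is a map from $I$ to $\{1,2,\ldots,\infty\}$. For a datum, let $S^{(\lambda,k)}$ be the direct sum, over $i\in I$, of $k_i$ copies of $S^{\lambda_i}$, and let $E^{(\lambda,k)}$ be the product system of its CAR flow.

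\begin{theorem}\label{main}
With the above notation, the following hold.
\begin{enumerate}
\item For every datum $(\lambda,k)$, the product system $E^{(\lambda,k)}$ is type I.
\item Let $V$ be a pure isometric representation of $P$ such that $E^V$ is type I. Then, there is a datum $(\lambda,k)$ such that $V$ is unitarily equivalent to $S^{(\lambda,k)}$, or equivalently, such that $E^V$ is isomorphic to $E^{(\lambda,k)}$.
\item If $E^{(\lambda,k)}$ and $E^{(\mu,l)}$ are isomorphic, then there is a bijection $\sigma$ between the index sets with $\lambda=\mu\circ\sigma$ and $k=l\circ\sigma$.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{NS} (Thm.~1.2 there), except that \cite{NS} assumes in (2) that the projections $V_aV_a^*$ commute with each other.

The proof in \cite{NS} uses that assumption to realise the subrepresentation generated by a unit as a shift on a space of closed subsets of $\bbr^d$, by a theorem from \cite{Sundar}. It then determines the support of an invariant measure on that space. The proof also relies on the It\^o integrals and the exponential map of \cite{MS} and \cite{Arjunan}, on Arveson's computation of the gauge group of a CCR flow, and on Bhat's description of its projective cocycles (\cite{Bhat}).

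None of this is needed here. Let $u_a=\Omega_a+\xi_a+w_a+\cdots$ be a unit, expanded by particle number. The function $\ell(a)=\|\xi_a\|^2$ is linear. By contracting $w_a$ with $\xi_a$, we obtain vectors $n_a$ such that
\[
n_{a+b}=n_a+\ell(b)\xi_a+V_an_b,\qquad \|n_b\|\leq \ell(b)^{3/2}.
\]
In other words, $dn=\xi\,d\ell$. Hence $n$, and with it $\xi$, is constant on the level sets of $\ell$, which means that $\xi$ spans a copy of some $S^\lambda$. This observation (Prop.~\ref{key}) is the main new point. The remaining steps rest on one approximation lemma.

Several ideas come from earlier work. The idea of comparing the $2$-particle parts of $u_au_b$ and $u_bu_a$ is from \cite{NS}, which builds on a computation in \cite{Arjunan}. The maximality argument in the proof of Thm.~\ref{main}(2) is also from \cite{NS}, as is the idea of reading off an intertwiner from the $0$- and $1$-particle parts of an isomorphism; the vacuum preserving case of Thm.~\ref{injectivity} is in \cite{Srinivasan}. The approximation lemma is a version of the familiar toy Fock space approximation (\cite{Attal}; compare \cite{BLM} and Prop.~4.1 of \cite{Srinivasan}), and the explicit units of the shift that we use can be found in \cite{Arjunan}. We prove all of these in the form required, and take only textbook operator theory for granted.

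Section 2 contains the approximation lemma and a product formula for units. Thm.~\ref{injectivity} is proved in Section 3, and Thm.~\ref{main} in Section 4.

\section{Units and a product formula}

A \emph{unit} of a product system $E$ is a measurable section $u$ with $u_a\neq0$ and $u_au_b=u_{a+b}$ for $a,b\in P$. A \emph{subsystem} is a family of non-zero closed subspaces $F(a)\subset E(a)$ such that $F(a+b)$ is the closed span of $F(a)F(b)$. We say that $E$ is \emph{type I} if it has a unit and no proper subsystem contains all its units.

Inner products are linear in the first variable, and wedge products are normalised by
$\ip{f_1\wedge\cdots\wedge f_n}{g_1\wedge\cdots\wedge g_n}=\det(\ip{f_r}{g_s})$.
Let $V$ be a pure isometric representation of $P$ on $\clh$, and put $K_a:=\Ker V_a^*$. Then, $K_{a+b}=K_a\oplus V_aK_b$. So the spaces $K_a$ form a directed family, and their union is dense by purity. The vacuum vectors $\Omega_a\in E^V(a)$ form a unit, and particle numbers add under multiplication.

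By an \emph{intertwiner} from $V$ to $W$, we mean a bounded operator $T$ with $TV_a=W_aT$ and $TV_a^*=W_a^*T$ for all $a$. Since $\clh=K_a\oplus V_a\clh$, the second condition follows from the first when $TK_a\subset\Ker W_a^*$.

For $a\in P$ and $N\geq1$, multiplication identifies $E^V(a)$ with $E^V(a/N)^{\otimes N}$. Let $\Pi_N$ be the projection of $E^V(a)$ onto $(\bbc\Omega_{a/N}\oplus K_{a/N})^{\otimes N}$.

\begin{lemma}\label{approximation}
For every $a\in P$, $\Pi_N\to1$ strongly on $E^V(a)$.
\end{lemma}

\begin{proof}
We have $K_a=\bigoplus_{j=0}^{N-1}V_{ja/N}K_{a/N}$. Let $q_j$ be the projection onto the $j$-th summand. The range of $\Pi_N$ contains $\Omega_a$ and every wedge product of vectors from distinct summands. It suffices to prove convergence on $f_1\wedge\cdots\wedge f_n$, where the $f_r$ are unit vectors in $K_a$.

Note that $\|q_jf_r\|^2=\|V_{ja/N}^*f_r\|^2-\|V_{(j+1)a/N}^*f_r\|^2$. Since $\|V_h^*f-f\|\leq\|f-V_hf\|$, the map $t\mapsto V_{ta}^*f_r$ is uniformly continuous. Hence, $\epsilon_N:=\max_{j,r}\|q_jf_r\|\to0$. In the orthogonal expansion
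\[
f_1\otimes\cdots\otimes f_n=\sum_{j_1,\ldots,j_n}q_{j_1}f_1\otimes\cdots\otimes q_{j_n}f_n,
\]
the sum of the terms with a repeated index has squared norm at most
\[
\sum_{r<s}\sum_j\|q_jf_r\|^2\|q_jf_s\|^2\leq\binom n2\epsilon_N^2.
\]
Antisymmetrisation is bounded on $\clh^{\otimes n}$, and it maps all the other terms into the range of $\Pi_N$. The lemma follows.
\end{proof}

Let $u$ be a unit of $E^V$. The function $\chi(a):=\ip{u_a}{\Omega_a}$ is multiplicative, and it never vanishes. Indeed, if $\chi(a)=0$, then $\chi(a/N)=0$ for every $N$. So $u_a=(u_{a/N})^N$ has no component with fewer than $N$ particles, for every $N$, which forces $u_a=0$. Dividing by $\chi$, we may therefore restrict attention to \emph{exponential units}, i.e. units of the form
\[
u_a=\Omega_a+\xi_a+w_a+\cdots,\qquad \xi_a\in K_a,\quad w_a\in\textstyle\bigwedge^2K_a.
\]
The $1$- and $2$-particle parts of $u_{a+b}=u_au_b$ read
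\begin{align}
\xi_{a+b}&=\xi_a+V_a\xi_b,\label{one}\\
w_{a+b}&=w_a+V_a\xi_b\wedge\xi_a+\Gamma(V_a)w_b.\label{two}
\end{align}
Set $\ell(a):=\|\xi_a\|^2$. The sum in Eq.~\ref{one} is orthogonal, so $\ell$ is additive on $P$. Being non-negative, it is the restriction of a linear functional on $\bbr^d$. Applying Lemma~\ref{approximation} to $u_a=(u_{a/N})^N$, we get the product formula
\begin{equation}\label{product}
u_a=\lim_{N\to\infty}(\Omega_{a/N}+\xi_{a/N})^N.
\end{equation}
The $2$-particle part of $(\Omega_{a/N}+\xi_{a/N})^N$ is a sum of $\binom N2$ orthogonal vectors, each of norm $\ell(a)/N$. Therefore,
\begin{equation}\label{norm}
\|w_a\|^2=\tfrac12\ell(a)^2.
\end{equation}

\section{The CAR functor is injective}

\begin{proof}[Proof of Thm.~\ref{injectivity}]
The second quantisation of a unitary intertwiner is an isomorphism of the product systems. Conversely, let $\Psi:E^V\to E^W$ be an isomorphism. Write $\Psi_a\Omega_a=\chi(a)u_a$, where $u_a=\Omega_a+\xi_a+\cdots$ is an exponential unit of $E^W$, and set $\Phi_a:=\chi(a)^{-1}\Psi_a$. Then, $\Phi$ is multiplicative, $\Phi_a\Omega_a=u_a$, and $\|\Phi_a\|=\|u_a\|$.

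For $f\in K_a=\Ker V_a^*$, there are unique $\alpha_a(f)\in\bbc$ and $U_af\in\Ker W_a^*$ such that
\[
\Phi_af=\alpha_a(f)u_a+U_af+(\text{terms with at least two particles}).
\]
The map $U_a$ is linear, and $\|U_a\|\leq\|u_a\|(1+\|\xi_a\|)$. For $f\in K_a$ and $g\in K_b$, applying $\Phi$ to $f+V_ag=f\cdot\Omega_b+\Omega_a\cdot g$ gives
\begin{equation}\label{U}
U_{a+b}(f+V_ag)=U_af+W_aU_bg.
\end{equation}
In particular, $U_a$ is a direct sum of $N$ copies of $U_{a/N}$, and so
\[
\|U_a\|\leq\|u_a\|^{1/N}\big(1+\|\xi_a\|/\sqrt N\big)\longrightarrow1 .
\]
By Eq.~\ref{U}, the $U_a$ are therefore the restrictions of a single contraction $U$ on $\clh$, and $UV_a=W_aU$. As $UK_a\subset\Ker W_a^*$, $U$ is an intertwiner.

We claim that $U$ is injective. Its kernel is invariant under the projections onto the spaces $K_a$, so it is enough to consider $f\in K_a$ with $Uf=0$. Write $f=\sum_{j=0}^{N-1}V_{ja/N}f_j$ with $f_j\in K_{a/N}$. Then,
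\[
\Phi_af=\sum_{j=0}^{N-1}(u_{a/N})^{j}\cdot\Phi_{a/N}f_j\cdot(u_{a/N})^{N-1-j}.
\]
By Eq.~\ref{U}, $Uf_j=0$ for every $j$. So $\Phi_{a/N}f_j$ has the same $0$- and $1$-particle parts as a multiple of $u_{a/N}$. Hence, $\Pi_N\Phi_af$ is a multiple of $\Pi_Nu_a$, and the vacuum components show that the multiple is $\alpha_a(f)$. By Lemma~\ref{approximation}, $\Phi_af=\alpha_a(f)u_a$. This means that $f=\alpha_a(f)\Omega_a$, and so $f=0$.

The polar decomposition of $U$ now gives an isometric intertwiner from $V$ to $W$. By symmetry, there is also one from $W$ to $V$. Recall the Schr\"oder--Bernstein theorem: two projections in a von Neumann algebra, each equivalent to a subprojection of the other, are equivalent (Prop.~6.2.4 of \cite{KR}). Applied in the algebra of self-intertwiners of $V\oplus W$, it shows that $V$ and $W$ are unitarily equivalent.
\end{proof}

\section{Type I CAR flows}

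In the next two propositions, $V$ is any pure isometric representation of $P$, $u_a=\Omega_a+\xi_a+w_a+\cdots$ is an exponential unit of $E^V$ with $\xi\neq0$, and $\ell(a)=\|\xi_a\|^2$.

\begin{prop}\label{key}
If $a,b\in P$ and $\ell(a)=\ell(b)$, then $\xi_a=\xi_b$.
\end{prop}

\begin{proof}
For $f\in\clh$, let $c(f):\bigwedge^2\clh\to\clh$ be the annihilation operator, i.e. the adjoint of $g\mapsto f\wedge g$. Thus, $\|c(f)\|\leq\|f\|$ and $c(f)(g\wedge h)=\ip gf h-\ip hf g$. For $a\in P$, define
\[
n_a:=\tfrac12\big(c(\xi_a)w_a+\ell(a)\xi_a\big).
\]
(For the shift on $L^2[0,\infty)$ and $\xi_t=1_{[0,t]}$, this is $n_t=\int_0^t\xi_s\,ds$.) By Eq.~\ref{norm},
\begin{equation}\label{bound}
\|n_a\|\leq\ell(a)^{3/2}.
\end{equation}
Let $a,b\in P$ be arbitrary, and apply $c(\xi_{a+b})=c(\xi_a)+c(V_a\xi_b)$ to Eq.~\ref{two}. Since $K_a\perp V_a\clh$, we obtain
\[
c(\xi_{a+b})w_{a+b}=c(\xi_a)w_a+\ell(b)\xi_a-\ell(a)V_a\xi_b+V_ac(\xi_b)w_b.
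\]
Adding $\ell(a+b)\xi_{a+b}=(\ell(a)+\ell(b))(\xi_a+V_a\xi_b)$ and dividing by $2$, we get
\begin{equation}\label{primitive}
n_{a+b}=n_a+\ell(b)\xi_a+V_an_b.
\end{equation}

Now suppose $\ell(a)=\ell(b)$. By Eq.~\ref{primitive},
\[
n_{2a}-n_{a+b}=V_a(n_a-n_b),\qquad n_{b+a}-n_{2b}=V_b(n_a-n_b).
\]
Hence, $\|n_{2a}-n_{2b}\|\leq2\|n_a-n_b\|$. Applying this to the pairs $(a/2^j,b/2^j)$ and using Eq.~\ref{bound}, we see that
\[
\|n_a-n_b\|\leq2^m\|n_{a/2^m}-n_{b/2^m}\|\leq2^{m+1}\big(\ell(a)/2^m\big)^{3/2}\longrightarrow0 .
\]
Thus, $n_a=n_b$. For the same reason, $n_{a+h}=n_{b+h}$ for every $h\in P$. Eq.~\ref{primitive} then gives $\ell(h)(\xi_a-\xi_b)=(V_b-V_a)n_h$. So $\|\xi_a-\xi_b\|\leq2\ell(h)^{1/2}$ whenever $\ell(h)>0$. As $\ell$ is linear and non-zero, $\ell(h)$ can be made arbitrarily small, and the proof is complete.
\end{proof}

\begin{prop}\label{shift}
The closed span of $\{\xi_a:a\in P\}$ reduces $V$, and the restriction of $V$ to it is unitarily equivalent to $S^\lambda$ for some $\lambda\in S(P^*)$.
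\end{prop}

\begin{proof}
Write $\ell(a)=\rho^2\ip{\lambda}{a}$ with $\rho>0$ and $\lambda\in S(P^*)$. Choose $p\in P$ with $\ip{\lambda}{p}=1$, and set $\zeta_t:=\rho^{-1}\xi_{tp}$ for $t\geq0$. By Eq.~\ref{one}, $\ip{\zeta_s}{\zeta_t}=\min(s,t)$. So there is an isometry $T:L^2[0,\infty)\to\clh$ with $T1_{[0,t]}=\zeta_t$. By Prop.~\ref{key}, $\xi_a=\rho\,\zeta_{\ip{\lambda}{a}}$ for all $a\in P$, and hence the range of $T$ is the closed span in question.

Let $a\in P$ and $s:=\ip{\lambda}{a}$. Then,
\[
V_a\zeta_t=\rho^{-1}(\xi_{a+tp}-\xi_a)=\zeta_{s+t}-\zeta_s,
\]
i.e. $V_aT=TS_s$. Also, $\zeta_{rs}=\rho^{-1}\xi_{ra}\in K_a$ for $0\leq r\leq1$, so $T$ maps $\Ker S_s^*=L^2[0,s]$ into $K_a$. Thus, $T$ is an isometric intertwiner from $S^\lambda$ to $V$.
\end{proof}

For the first part of Thm.~\ref{main}, we need the units of the one parameter shift. Let $\clk$ be a Hilbert space, and let $\Delta_n:=\{r\in\bbr^n:r_1>\cdots>r_n>0\}$. Identify $\bigwedge^nL^2([0,\infty),\clk)$ unitarily with $L^2(\Delta_n,\clk^{\otimes n})$ by
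\[
(f_1\wedge\cdots\wedge f_n)(r)=\sum_{\pi}\sgn(\pi)\,f_{\pi(1)}(r_1)\otimes\cdots\otimes f_{\pi(n)}(r_n),
\]
where $\pi$ runs over the permutations of $\{1,\ldots,n\}$. If $x$ is an $m$-particle vector over $[0,s]$ and $y$ is an $n$-particle vector, then $\Gamma(S_s)y\wedge x$ equals
\[
y(r_1-s,\ldots,r_n-s)\otimes x(r_{n+1},\ldots,r_{n+m})
\]
where exactly $n$ coordinates of $r$ exceed $s$, and it vanishes elsewhere. For $\gamma\in\clk$ and $t\geq0$, let $e_t(\gamma)$ be the vector with vacuum component $1$ whose $n$-particle part is $1_{\{r_1<t\}}\gamma^{\otimes n}$ for $n\geq1$. That part has squared norm $(t\|\gamma\|^2)^n/n!$, so $e_t(\gamma)$ is well defined and is continuous in $t$. The above formula shows that
\begin{equation}\label{units}
\Gamma(S_s)e_t(\gamma)\wedge e_s(\gamma)=e_{s+t}(\gamma).
\end{equation}

\begin{proof}[Proof of Thm.~\ref{main}]
(1) Let $V=S^{(\lambda,k)}$ act on $\bigoplus_{i\in I}L^2([0,\infty),\clk_i)$, where $\dim\clk_i=k_i$. Let $F$ be a subsystem of $E^V$ that contains all the units. For $i\in I$, $\gamma\in\clk_i$ and $z\in\bbc$, the section $a\mapsto e_{\ip{\lambda_i}{a}}(z\gamma)$ is a unit by Eq.~\ref{units}. Differentiating at $z=0$, we see that $1_{[0,\ip{\lambda_i}{a}]}\gamma\in F(a)$ for every $a\in P$. Since $F(ra)\cdot\Omega_{(1-r)a}\subset F(a)$, it follows that
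\[
1_{[0,r\ip{\lambda_i}{a}]}\gamma\in F(a)\qquad(0\leq r\leq1).
\]
As $i$, $\gamma$ and $r$ vary, these vectors are total in $K_a$. Thus, $F(a)\supset\bbc\Omega_a\oplus K_a$ for every $a$. Taking products, $F(a)$ contains the range of every $\Pi_N$. By Lemma~\ref{approximation}, $F=E^V$.

(2) By Zorn's lemma, there is a maximal family of mutually orthogonal reducing subspaces of $\clh$ on each of which $V$ is unitarily equivalent to some $S^\lambda$. Let $\clm$ be their direct sum, and let $Q$ be the projection onto $\clm^\perp$.

Let $u_a=\Omega_a+\xi_a+\cdots$ be an exponential unit. Since $Q$ is an intertwiner, $\{\Gamma(Q)u_a\}_{a\in P}$ is an exponential unit with $1$-particle part $Q\xi$. If $Q\xi$ were non-zero, Prop.~\ref{shift} would give a copy of some $S^\lambda$ inside $\clm^\perp$, contradicting maximality. So every $\xi_a$ lies in $\clm$, and $u_a\in\Gamma(\clm\cap K_a)$ by Eq.~\ref{product}.

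The subsystem $\{\Gamma(\clm\cap K_a)\}_{a\in P}$ therefore contains all the units. As $E^V$ is type I, $K_a\subset\clm$ for every $a$, and $\clm=\clh$ by purity. The family is non-empty and countable, because $\clh$ is non-zero and separable. Grouping the summands with the same $\lambda$ shows that $V$ is unitarily equivalent to some $S^{(\lambda,k)}$. The two forms of the conclusion are equivalent by Thm.~\ref{injectivity}.

(3) By Thm.~\ref{injectivity}, it suffices to recover the datum from the unitary equivalence class of $S^{(\lambda,k)}$. Let $\nu\in S(P^*)$. A self-intertwiner of $S^\nu$ commutes with multiplication by every $1_{[0,t]}$. So it is multiplication by a bounded function, and this function is constant because the operator commutes with the shifts. Hence, $S^\nu$ is irreducible. Next, $S^\nu_a$ and $S^\nu_b$ have the same range exactly when $\ip{\nu}{a-b}=0$. Since $P-P=\bbr^d$, the equivalence class of $S^\nu$ determines the hyperplane $\nu^\perp$. It then determines $\nu$, as $-\nu\notin S(P^*)$. By Schur's lemma, the space of intertwiners from $S^\nu$ to $S^{(\lambda,k)}$ has dimension $k_i$ if $\nu=\lambda_i$, and is zero if $\nu$ is not in the range of $\lambda$. This determines $(\lambda,k)$ up to a bijection of the index set.
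\end{proof}

\begin{remark}
Namitha and Sundar ask at the end of \cite{NS} whether $E^V$ can be type I with index one without $V$ being unitarily equivalent to some $S^\lambda$. It cannot. By Thm.~\ref{main}, $V$ is unitarily equivalent to some $S^{(\lambda,k)}$, and by Thm.~1.3 of \cite{NS}, the index of $E^{(\lambda,k)}$ is $\sum_ik_i$. This remark is the only place where we use a result of \cite{NS}.
\end{remark}

\end{document}
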